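\documentclass{amsart}
\usepackage{amssymb,amsmath,array}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PGaL}{P\Gamma L}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\POm}{P\Omega}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sz}{Sz}
\newcommand{\m}{^{(m)}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Tphi}{T\langle\varphi\rangle}

\begin{document}

\title[Composition factors of closures]{The $3$-closure of a permutation group has few new composition factors}
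\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a permutation group $G$ on a finite set $\Omega$, the $m$-closure $G\m$ consists of the permutations that preserve each orbit of $G$ on $\Omega^m$. It is known that $G^{(3)}$ is solvable whenever $G$ is. We prove that, for arbitrary $G$ and $m\ge3$, every composition factor of $G\m$ is a section of $G$, apart from an explicit list of exceptions which is empty for $m\ge6$. For each $m\ge3$, this determines which classes of groups closed under subgroups, quotients and extensions are preserved by the $m$-closure. In particular, the $3$-closure of a solvable $\pi$-group is a solvable $\pi$-group.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a permutation group on a finite set $\Omega$. For $m\ge1$, the permutations of $\Omega$ that preserve each orbit of $G$ on $\Omega^m$ form a group $G\m$, the {\it $m$-closure} of~$G$. These groups were introduced by Wielandt~\cite{Wie}; they form a chain
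$$
G^{(1)}\ge G^{(2)}\ge G^{(3)}\ge\cdots
$$
which eventually reaches $G$. The alternating groups show that this can take arbitrarily many steps. Here we ask how soon the terms of the chain have the same simple sections as $G$. (A {\it section} is a quotient of a subgroup, and groups of prime order count as simple.)

Two steps are not enough: $\AGL(1,p)$ is solvable, and its $2$-closure is $\sym(p)$. On the other hand, the $2$-closure preserves the classes of $p$-groups and of groups of odd order~\cite{Wie}. O'Brien, Ponomarenko, Vasil'ev and Vdovin~\cite{OPVV} proved, with the help of extensive computations, that the $3$-closure preserves solvability. These classes are {\it complete}, that is, closed under subgroups, quotients and extensions. Ponomarenko, Skresanov and Vasil'ev~\cite{PSV} later showed that, for $m\ge4$, the $m$-closure preserves each complete class which contains all groups with no section $\alt(25)$. Their theorem does not apply to $m=3$, and gives no information about composition factors of $G\m$ that do not involve $\alt(25)$.

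Our main result contains the theorems of both \cite{OPVV} and \cite{PSV}.

\begin{theorem}\label{main}
Let $m\ge3$, let $G\le H\le G\m$, and let $S$ be a composition factor of~$H$. Either $S$ is a section of $G$, or $G$ has a section $R$ such that $(R,S,m)$ appears in Table~$\ref{t1}$.
\end{theorem}

\begin{table}[ht]
\caption{The exceptional triples}\label{t1}
\begin{tabular}{|l|l|l|l|}
\hline
$R$ & $S$ & $m$ & example of $G<H$\\
\hline
$\PSL(2,q)$, $q\ge5$ & $\alt(q+1)$ & $3$ & $\PGL(2,q)<\sym(q+1)$\\
$\PSL(2,r^s)$, $r,s$ prime, $s\nmid|R|$ & $C_s$ & $3$ & $\PGL(2,r^s)<\PGaL(2,r^s)$\\
$\PSL(d,2)$, $d\ge3$ & $\alt(2^d)$ & $3$ & $\AGL(d,2)<\sym(2^d)$\\
$\alt(7)$ & $\alt(16)$ & $3$ & $2^4{:}\alt(7)<\sym(16)$\\
$M_{11}$ & $M_{12}$ & $3$ & $M_{11}<M_{12}$\\
$M_{11}$ & $\alt(12)$ & $3$ & $M_{11}<\sym(12)$\\
$M_{22}$ & $\alt(22)$ & $3$ & $M_{22}<\sym(22)$\\
\hline
$\alt(7)$ & $\alt(8)$ & $3,4$ & $2^4{:}\alt(7)<\AGL(4,2)$\\
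$M_n$, $n=11,23$ & $\alt(n)$ & $3,4$ & $M_n<\sym(n)$\\
\hline
$M_n$, $n=12,24$ & $\alt(n)$ & $3,4,5$ & $M_n<\sym(n)$\\
\hline
\end{tabular}
\end{table}

Theorem~\ref{main} is obtained by combining Theorems~\ref{reduction}, \ref{almostsimple}, \ref{linear}, \ref{symplectic} and~\ref{semisimple}. The last column of the table shows that no triple can be omitted. This gives the following criterion.

\begin{corollary}\label{classes}
Let $m\ge3$. A complete class $\fX$ is preserved by the $m$-closure if and only if $R\in\fX$ implies $S\in\fX$ for every triple $(R,S,m)$ in Table~$\ref{t1}$.
\end{corollary}

\begin{corollary}\label{same}
The groups $G$ and $G\m$ have the same simple sections, and so their orders have the same prime divisors, in each of the following cases:
\begin{enumerate}
\item[(i)] $m\ge3$, and $G$ has no section $\PSL(2,q)$ with $q\ge4$;
\item[(ii)] $m\ge4$, and neither $\alt(7)$ nor $M_{11}$ is a section of $G$;
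\item[(iii)] $m\ge6$.
\end{enumerate}
In particular, for every set $\pi$ of primes, the $3$-closure preserves the classes of solvable $\pi$-groups and of $3$-solvable $\pi$-groups.
\end{corollary}

\begin{corollary}\label{altfree}
Let $m\ge3$ and $d\ge5$. The class of groups with no section $\alt(d)$ is preserved by the $m$-closure if and only if either $m\ge6$, or $m\in\{4,5\}$ and $d\notin\{7,\ldots,24\}$.
\end{corollary}

The proof is organized as follows. Section~\ref{s:wie} collects the elementary facts that we need. In Section~\ref{s:red} we reduce to the case where $H$ is primitive, and is either almost simple or affine with a primitive linear group as point stabilizer. Apart from the treatment of diagonal groups, this reduction is that of \cite{OPVV,PSV}.

Almost simple groups are considered in Section~\ref{s:as}. Their socles are controlled by the work of Liebeck, Praeger and Saxl \cite{LPS88,PS}. To control field automorphisms, we show by a character argument that an automorphism of coprime order can preserve all orbits on pairs only if every point stabilizer meets every Borel subgroup substantially (Lemma~\ref{borel}).

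In Section~\ref{s:lin} we reduce the affine case to the normalizer of an irreducible group of symplectic or of semisimple type. For the first type we construct pairs of vectors with small stabilizers (Section~\ref{s:symp}). For the second we compare the stabilizers of collinear points in a projective space (Section~\ref{s:ss}). The corollaries are deduced in Section~\ref{s:cor}.

We use the classification of finite simple groups, chiefly through Theorem~\ref{LPS}. We do not use the main theorems of \cite{OPVV,PSV}, and we carry out no machine computations. Facts about individual small simple groups are taken from~\cite{Atlas}.

\section{Wielandt's theory}\label{s:wie}

All groups, sets and fields are finite. Let $H$ act on $\Omega$, not necessarily faithfully, and let $G\le H$. We call $G$ and $H$ {\it $m$-equivalent} on $\Omega$ if their orbits on $\Omega^m$ coincide. This holds precisely when
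\begin{equation}\label{fact}
H=H_xG\quad\text{for all }x\in\Omega^m.
\end{equation}
For permutation groups it means that $H\le G\m$. The next lemma is essentially contained in~\cite{Wie}.

\begin{lemma}\label{basic}
Let $G\le H$ be $m$-equivalent on $\Omega$, let $\alpha\in\Omega$, and let $x\in\Omega^m$.
\begin{enumerate}
\item[(i)] $G$ and $H$ are $j$-equivalent for $j\le m$, and $G_\alpha$ and $H_\alpha$ are $(m-1)$-equivalent.
\item[(ii)] $G$ and $H$ are $m$-equivalent on each $H$-orbit, and on each system of blocks of $H$ in that orbit.
\item[(iii)] If $H_\alpha\le K\le H$, then $G\cap K$ and $K$ are $m$-equivalent on $\alpha^K$.
\item[(iv)] $|H:G|$ divides $|H_x|$. If $N\trianglelefteq H$, then $|x^N|$ divides $|G|$.
\item[(v)] If $H$ is faithful, then each prime $s\le m$ dividing $|H|$ divides $|G|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) are immediate from \eqref{fact}. So is (iii), because $K$ contains the stabilizer of each point of $\alpha^K$. For (iv), note that $|H:G|=|H_x:G_x|$, and that $|x^N|$ divides $|x^H|=|x^G|$. In (v), some element of $H$ has a cycle of length $s$, and some element of $G$ has the same cycle.
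\end{proof}

\begin{lemma}\label{factors}
Let $S$ be a composition factor of a group $H$.
\begin{enumerate}
\item[(i)] Let $K\trianglelefteq H$, and let $\pi_1,\ldots,\pi_k$ be homomorphisms defined on subgroups of $H$ containing $K$. If $K\cap\bigcap_i\ker\pi_i=1$, then $S$ is a composition factor of $H/K$ or of the image of some $\pi_i$.
\item[(ii)] If $|S|>3$, then $S$ is a section of each subgroup of index at most $4$ in $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), $K$ is a subdirect product of the groups $\pi_i(K)$, and $\pi_i(K)$ is normal in the image of $\pi_i$. In (ii), the quotient of $H$ by the core of the subgroup embeds in $\sym(4)$.
\end{proof}

From now on we fix $m\ge3$. A {\it counterexample} is a triple $(G,H,S)$ which satisfies the hypothesis of Theorem~\ref{main} but not its conclusion. In a counterexample $S$ is not a section of $G$, so $|S|>3$ by Lemma~\ref{basic}(v).

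\section{Reducing permutation groups to almost simple and linearly primitive groups}\label{s:red}

As in \cite{OPVV}, an affine group $V\rtimes H_0$ is {\it linearly primitive} if $H_0$ is irreducible and primitive as a linear group on $V$ over the prime field. We use the O'Nan--Scott theorem in the following form \cite[Chapter~4]{Cam}: a primitive group which preserves no nontrivial product decomposition is of diagonal type, almost simple, or linearly primitive.

\begin{theorem}\label{reduction}
If $(G,H,S)$ is a counterexample of least degree, then $H$ is primitive, and is almost simple or linearly primitive.
\end{theorem}

\begin{proof}
By minimality, $S$ is not a composition factor of $H_1$ whenever $G_1\le H_1$ are $m$-equivalent permutation groups of smaller degree and $G_1$ is a section of $G$. We exclude four cases.\medskip

{\bf Case 1:} $H$ is intransitive. By Lemma~\ref{factors}(i), $S$ is a composition factor of the group induced by $H$ on an orbit. In view of Lemma~\ref{basic}(ii), this contradicts minimality.\medskip

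{\bf Case 2:} $H$ is transitive and imprimitive. By Lemma~\ref{factors}(i), $S$ is a composition factor of the group induced on a nontrivial system of blocks, or of the group induced on one of these blocks by its stabilizer. Now Lemma~\ref{basic}(ii),(iii) gives a contradiction.\medskip

{\bf Case 3:} $H\le\sym(\Gamma)\wr\sym(k)$ in product action on $\Omega=\Gamma^k$, where $k,|\Gamma|\ge2$. We use the device of \cite[Section~3]{OPVV}. Regard $x\in\Omega^m$ as an $m\times k$ matrix over~$\Gamma$. The {\it pattern} of a column is the partition of $\{1,\ldots,m\}$ given by equality of its entries. There are at least $2^{m-1}\ge m+1$ possible patterns, and $H_x$ can move a column only to one with the same pattern.

Given at most $m$ indices, choose $x$ so that each of the corresponding columns has a pattern shared by no other column. Then $H_x$ fixes these indices. By \eqref{fact}, $G$ and $H$ are $m$-equivalent on $\{1,\ldots,k\}$. Given an index $i$ and $y\in\Gamma^m$, choose $x$ with $i$th column $y$ and with no other column of that pattern. Then $H_x$ fixes $i$ and~$y$. Hence the stabilizers of $i$ in $G$ and $H$ are $m$-equivalent on the $i$th copy of $\Gamma$. Lemma~\ref{factors}(i) again gives a contradiction.\medskip

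{\bf Case 4:} $H$ is of diagonal type with socle $T^k$, where $k\ge2$. The points are the classes $[t_1,\ldots,t_k]$ of $k$-tuples over $T$ modulo simultaneous left multiplication. The stabilizer $H_\omega$ of $\omega=[1,\ldots,1]$ lies in $\aut(T)\times\sym(k)$, where the first factor acts on all entries and the second permutes them. Let $K$ be the kernel of the action of $H$ on the $k$ simple factors. Then $K=T^kK_\omega$ and $T\le K_\omega\le\aut(T)$.

Choose generators $a,b$ of $T$ (see \cite{AG}), and put
$$
x=(\omega,\ [a,1,\ldots,1],\ [b,1,\ldots,1]).
$$
Then $K_x=1$. If $k=2$, then $|H:G|\le|H_x|\le2$, contrary to Lemma~\ref{factors}(ii). So $k\ge3$, and now $H_x\le\sym(k)$. Since $H_\omega=H_xG_\omega$, the groups $G_\omega$ and $H_\omega$ have the same projection to $\aut(T)$. Thus $K_\omega$ is a section of $G$, and so is every composition factor of $K$.

It follows that $S$ is a composition factor of $H/K\le\sym(k)$; in particular, $k\ge5$. Take nonidentity $c,d\in T$ of different orders. For $i\ne j$, let $\omega_{ij}$ be the point with $c$ in position $i$, with $d$ in position $j$, and with $1$ elsewhere. An element fixing $\omega$ and $\omega_{ij}$ fixes $i$ and $j$. Since $2(m-1)\ge m$, the groups $G$ and $H$ are $m$-equivalent on $\{1,\ldots,k\}$. This contradicts minimality.
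\end{proof}

\section{Almost simple groups}\label{s:as}

\subsection{Socles}
We first record the known results on equivalent primitive groups with different socles.

\begin{theorem}\label{LPS}
Let $Y<X$ be $2$-equivalent primitive groups on $\Sigma$. Suppose that $X$ is almost simple with socle $T$, and $T\not\le Y$. Up to an automorphism of $T$, one of the rows of Table~$\ref{t2}$ holds. If $Y$ and $X$ are $3$-equivalent, then it is row~$1$, row~$3$, or row~$5$ with $Y=M_{11}$.
\end{theorem}

\begin{table}[ht]
\caption{$2$-equivalent primitive groups with different socles}\label{t2}
\begin{tabular}{|c|l|l|l|}
\hline
No. & $T$ & $\Sigma$ & socle of $Y$\\
\hline
1 & $\alt(n)$, $n\ge5$ & $n$ points & ($Y$ is $2$-transitive)\\
2 & $\alt(9)$ & $2$-subsets & $\PSL(2,8)$\\
  & $\alt(n)$, $n=11,12,23,24$ & $2$-subsets & $M_n$\\
3 & $\alt(8)\cong\GL(4,2)$ & $15$ points & $\alt(7)$\\
\hline
4 & $M_{11}$ & $11$ points & $\PSL(2,11)$\\
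5 & $M_{12}$ & $12$ points & $\PSL(2,11)$, $M_{11}$\\
6 & $M_{24}$ & $24$ points & $\PSL(2,23)$\\
\hline
7 & $\Omega(7,q)$ & hyperplanes of & $G_2(q)'$, or\\
  & & minus type & $\PSL(2,8)$ if $q=2$\\
8 & $\POm^+(8,q)$ & an orbit of & $\Omega(7,q)$, or\\
  & & nonsingular points & $\alt(9)$ if $q=2$\\
\hline
\end{tabular}
\end{table}

The degrees in rows 7 and 8 are $q^3(q^3-1)/2$ and $q^3(q^4-1)/\gcd(2,q-1)$. Here $q$ may be even, in which case $\Omega(7,q)\cong\Sp(6,q)$. If $X$ is not $2$-transitive, then the list is given by \cite[Theorem~1]{LPS88} and \cite[Theorem~2]{PS}. If $X$ is $2$-transitive, then so is $Y$, and we have the known inclusions between $2$-transitive groups: these are rows $1$ and $3$--$6$, and row $7$ with $q=2$; see \cite[Chapter~7]{Cam} and \cite{LPS87,Pr}. The last assertion follows from \cite[Theorem~2]{PS}, by which a $3$-equivalent pair with different socles is here either $3$-transitive or as in row~$3$.

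\subsection{Automorphisms of coprime order}\label{ss:coprime}
In this subsection $T$ is a nonabelian simple group, and $s\ge5$ is a prime dividing $|\aut(T)|$ but not $|T|$. We use the standard information in \cite[Chapters~2 and~6]{GLS}. The group $T$ is of Lie type over $\GF(q)$, where $q=q_0^s$ is a power of a prime $r$. Every subgroup of order $s$ in $\aut(T)$ is conjugate to $\langle\varphi\rangle$, where $\varphi$ is the field automorphism induced by $t\mapsto t^{q_0^i}$ on $\GF(q^i)$. Here $i\in\{2,3\}$ is the order of the twist for a Steinberg group, and $i=1$ otherwise.

Let $B=UD$ be the standard Borel subgroup, with unipotent radical $U$ and Cartan subgroup $D$, and let $\mathsf W$ be the Weyl group. The automorphism $\varphi$ preserves the BN-pair and raises each element of $D$ to the power $q_0^i$. By Zsigmondy's theorem there is a prime $\ell$ modulo which $q_0$ has order $s$. Thus $\ell>s$, and $\ell$ divides $q-1$ but neither $q_0^i-1$ nor $r-1$. Let $P$ be the Sylow $\ell$-subgroup of $D$. The Sylow $\ell$-subgroups of $B$ are the $U$-conjugates of $P$.

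\begin{lemma}\label{lie}
The following hold:
\begin{enumerate}
\item[(i)] $\Tphi\trianglelefteq\aut(T)$, and the Schur multiplier of $T$ has order prime to $r\ell$;
\item[(ii)] $C_U(P)=1$, and $\ell$ does not divide $|C_T(\varphi)|$;
\item[(iii)] if $T\le Y\le X\le\aut(T)$, the groups $Y$ and $X$ are $j$-equivalent on a set $\Delta$, and $s$ divides $|X|$ but not $|Y|$, then $\varphi\in X$, and $T$ and $\Tphi$ are $j$-equivalent on $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The group $O$ of outer diagonal automorphisms is cyclic or a four-group, and has order prime to $r$. A prime dividing $|O|$ is at most $3$, unless it divides $n$ and $T$ is $\PSL(n,q)$ or $\PSU(n,q)$. In that case $\alt(n)$ is a section of $T$, so $n<s$. Hence all prime divisors of $|O|$, and so of $|\aut(O)|$, are less than $s$. Thus $\varphi$ centralizes $O$. It also commutes with the field and graph automorphisms, so its image in $\out(T)$ is central. Since $q\ge32$, the multiplier has order $|O|$.

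(ii) Every element of $U$ is uniquely a product of elements of the positive root groups $U_a$ of the BN-pair, and these groups are $D$-invariant. Modulo its centre, $\langle U_a,U_{-a}\rangle$ is $\PSL(2,q^j)$ with $j\le3$, $\PSU(3,q)$, $\Sz(q)$ or ${}^2G_2(q)$. In each case, since $\ell$ is an odd divisor of $q-1$, its Cartan subgroup contains an element of order $\ell$ which fixes no nonidentity element of $U_a$. Hence $C_U(P)=1$.

The Bruhat decomposition expresses $|T:B|$ as a sum of $|\mathsf W|$ powers of $q$, so $|T:B|\equiv|\mathsf W|\pmod\ell$. The prime divisors of $|\mathsf W|$ form an initial segment of the primes. This segment omits $s$, because $\mathsf W$ is a section of $T$, and so it omits $\ell$. Thus $P$ is a $\varphi$-invariant Sylow subgroup of $T$. By coprime action, $C_P(\varphi)=1$ is a Sylow $\ell$-subgroup of $C_T(\varphi)$.

(iii) By (i), $\Tphi$ contains every element of order $s$ of $\aut(T)$, so $\Tphi\trianglelefteq X$. By Lemma~\ref{basic}(iv), its orbits on $\Delta^j$ have lengths prime to $s$. Hence they are $T$-orbits.
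\end{proof}

\begin{lemma}\label{borel}
If $T$ and $\Tphi$ are $2$-equivalent on $\Delta$, then $B_x$ contains a Sylow $\ell$-subgroup of $B$ for every $x\in\Delta$.
\end{lemma}

\begin{proof}
The two groups have the same centralizer algebra on the permutation module $\mathbb C\Delta$, so they span the same algebra of operators. Hence $\varphi$ preserves every $T$-submodule, and so fixes each irreducible constituent of the permutation character of $T$.

Suppose that $\ell$ divides $|B:B_x|$. Since $B/U$ is abelian, there is a linear character $\theta$ of $B$ of order $\ell$ which is trivial on $B_xU$. Then $\theta$ occurs in $\mathbb C\Delta$, so some constituent $\chi$ of the permutation character of $T$ lies over $\theta$. Since $\chi^\varphi=\chi$, the characters of $T$ induced from $\theta$ and $\theta^\varphi$ have a common constituent. By Mackey's formula and the Bruhat decomposition, $\theta|_D$ and $\theta^\varphi|_D$ are conjugate under $\mathsf W$. Thus $\varphi$ preserves the $\mathsf W$-orbit of $\theta|_D$. This orbit has length prime to $s$, so $\varphi$ fixes a character of $D$ of order~$\ell$. This is impossible because $q_0^i\not\equiv1\pmod\ell$.
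\end{proof}

\begin{lemma}\label{fieldperm}
Let $T$ and $\Tphi$ be $m$-equivalent on a set $\Omega$ on which $T$ acts nontrivially. Then $m=3$, and $T$ has a section $\PSL(2,r^s)$.
\end{lemma}

\begin{proof}
Choose $\alpha\in\Omega$ and $u\in U$ such that $\beta=\alpha^u\ne\alpha$. Suppose that $m\ge4$. By Lemma~\ref{borel} with $\Delta=\Omega^2$, some Sylow $\ell$-subgroup $P_1$ of $B$ fixes $\alpha$ and $\beta$. It acts by conjugation on the set $U_\alpha u$ of elements of $U$ taking $\alpha$ to $\beta$. The size of this set is a power of $r$, so $P_1$ centralizes one of its elements. This contradicts $C_U(P)=1$. Hence $m=3$.

Unless $T=\Sz(q)$, it has a section $\PSL(2,q)$, and so a section $\PSL(2,r^s)$. Suppose that $T=\Sz(q)$, and consider its $2$-transitive action on a set $\mathcal O$ of size $q^2+1$. By Lemma~\ref{borel}, applied to all points of $\alpha^T$, each point of $\mathcal O$ is fixed by a subgroup of order $\ell$ of $T_\alpha$. Such a subgroup fixes at most two points, so $|T_\alpha|>q^2$. By Suzuki's list of subgroups~\cite{Suz}, a proper subgroup of order greater than $q^2$ fixes a unique point of $\mathcal O$. Hence $\mathcal O$ is a quotient of the $\Tphi$-set $\alpha^T$, and the two groups are $3$-equivalent on $\mathcal O$.

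Now $D$ is the stabilizer in $T$ of two points fixed by $\varphi$. It has $q+1$ orbits of length $q-1$ on the other points. Each is $\varphi$-invariant and, since $s\nmid q-1$, contains a fixed point of $\varphi$. But $\varphi$ fixes only $q_0^2+1$ points of $\mathcal O$, a contradiction.
\end{proof}

We also need a linear analogue. We write $\PP(W)$ for the set of $1$-dimensional subspaces of a vector space $W$.

\begin{lemma}\label{fieldlin}
Let $L\le\GL(W)$ be an absolutely irreducible quasisimple group over a field $F$, with $L/Z(L)=T$. Suppose that $\varphi$ is induced by an $F$-linear map normalizing $L$. Then $T$ and $\Tphi$ are not $2$-equivalent on $\PP(W)$.
\end{lemma}

\begin{proof}
Assume the contrary. Since $|Z(L)|$ is prime to $r\ell$, we may identify $UP$ with a subgroup of $L$.

Suppose first that $F$ does not have characteristic $r$. Let $A$ be the subgroup of elements of order dividing $r$ in $Z(U)$. Take a nonzero vector $v$ in a nontrivial irreducible $A$-submodule of $W$. Then $|A:A_v|=r$. By Lemma~\ref{borel}, a $U$-conjugate $P_1$ of $P$ fixes $\langle v\rangle$, so it normalizes $A_v$. It centralizes $A/A_v$ because $\ell\nmid r-1$. Hence $C_A(P_1)\ne1$, contrary to Lemma~\ref{lie}(ii).

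Now let $F$ have characteristic $r$. Let $x\in\PP(W)$, and let $\lambda\colon L_x\to F^\times$ describe the action on $x$. The $T$-orbit of $x$ is $\varphi$-invariant, so $x$ is fixed by some $\psi\in\Tphi$ of order $s$. Since $\psi$ is induced by a linear map, it preserves $\lambda$. So it centralizes the quotient of $T_x$ by the image of $\ker\lambda$. By coprime action, the order of this quotient divides $|C_T(\psi)|$. Lemma~\ref{lie} now shows that $\lambda$ has order prime to $\ell$.

By Lemma~\ref{borel}, it follows that every vector of $W$ is fixed by a $U$-conjugate of~$P$. But $U$ acts trivially on each composition factor of the $UP$-module $W$. Hence so does~$P$. Since $\ell\ne r$, this forces $P=1$, a contradiction.
\end{proof}

\begin{theorem}\label{almostsimple}
There is no counterexample in which $H$ is primitive and almost simple.
\end{theorem}

\begin{proof}
Let $(G,H,S)$ be one, and let $T$ be the socle of $H$. If $T\le G$, then $S=C_s$ for a prime $s\ge5$ not dividing $|G|$, because $\out(T)$ is solvable. Lemmas~\ref{lie}(iii) and~\ref{fieldperm} give the second row of Table~\ref{t1}.

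So $T\not\le G$, and the last assertion of Theorem~\ref{LPS} applies. In each case $|H:T|\le2$, so $S=T$. In rows $3$ and $5$ of Table~\ref{t2} the groups are not $4$-equivalent, and we obtain the triples $(\alt(7),\alt(8),3)$ and $(M_{11},M_{12},3)$. In row~$1$, the group $G$ is $m$-transitive of degree $n$ and does not contain $\alt(n)$. By the classification of multiply transitive groups \cite[Chapter~7]{Cam}, one of the following holds:
\begin{itemize}
\item $m=3$, and $G$ is $\AGL(d,2)$ or $2^4{:}\alt(7)$;
\item $m=3$, and the socle of $G$ is $\PSL(2,q)$, $M_{11}$ or $M_{22}$, where $n$ is $q+1$, $12$ or $22$ respectively;
\item $G=M_n$, where $n\in\{11,23\}$ and $m\le4$, or $n\in\{12,24\}$ and $m\le5$.
\end{itemize}
All of these are covered by Table~\ref{t1}.
\end{proof}

\section{Linearly primitive groups: background theory}\label{s:lin}

We say that a group has {\it symplectic type} if it is cyclic, or is $Q_8$, or is a central product $D\circ E$ with $D\cap E=Z(E)$, where $E$ is extraspecial of order $r^{2k+1}$ and one of the following holds:
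\begin{itemize}
\item $r$ is odd, $E$ has exponent $r$, and $D=Z(E)$;
\item $r=2$, $E$ has plus type, and $D$ is $C_2$, $C_4$ or $Q_8$.
\end{itemize}
A normal subgroup of a group $H_0$ has {\it semisimple type} if it is a central product of quasisimple groups which are permuted transitively by $H_0$. The next lemma is a version of the standard structure theory of primitive linear groups.

\begin{lemma}\label{structure}
Let $H_0\le\GL(V)$ be irreducible and primitive. The intersection $C$ of the centralizers in $H_0$ of all normal subgroups of symplectic or semisimple type is cyclic, and acts semiregularly on the nonzero vectors.
\end{lemma}

\begin{proof}
By Clifford's theorem, $V$ is homogeneous for each normal subgroup of $H_0$. So each abelian normal subgroup is cyclic and semiregular on $V\setminus\{0\}$, and it suffices to show that $C$ is abelian.

Otherwise, let $N\le C$ be minimal among the nonabelian normal subgroups of $H_0$. Its proper $H_0$-invariant subgroups are cyclic, so they are centralized by $C$ and lie in $Z(N)$. Thus $N/Z(N)$ is a chief factor of $H_0$. If this factor is nonabelian, then $N$ is perfect and has semisimple type. If it is an elementary abelian $r$-group, then $N$ is an $r$-group by minimality, and $|N'|=r$. Put $e=r$ for odd $r$, and $e=4$ for $r=2$. The map $x\mapsto x^e$ is a homomorphism from $N$ to the cyclic group $Z(N)$. Its kernel cannot be central, so it is $N$. Hence either $r$ is odd and $N$ is extraspecial of exponent $r$, or $N$ is an extraspecial $2$-group or the central product of one with $C_4$. All of these have symplectic type. In every case $C$ centralizes $N$, which is absurd.
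\end{proof}

\begin{theorem}\label{linear}
Let $(G,H,S)$ be a counterexample with $H$ linearly primitive. There exist a vector space $W$ over a prime field, an irreducible group $N\le\GL(W)$ with normalizer $\cN$ and endomorphism field $F$, and groups $F^\times\le G^*\le H^*\le\cN$ such that:
\begin{enumerate}
\item[(i)] $N$ is a normal subgroup of $H^*$ of symplectic or semisimple type;
\item[(ii)] $G^*$ and $H^*$ are $(m-1)$-equivalent on $W$;
\item[(iii)] $G^*/F^\times$ is a section of $G$, and $S$ is a composition factor of $H^*/F^\times$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $H=V\rtimes H_0$. The stabilizers $G_0$ and $H_0$ of the zero vector are $(m-1)$-equivalent on $V$. Let $C$ be as in Lemma~\ref{structure}. Both $V$ and $C$ are abelian, and their orders divide $|G|$ by Lemma~\ref{basic}(iv). So $S$ is a composition factor of $H_0/C$. By Lemma~\ref{factors}(i), it is a composition factor of $H_0/C_{H_0}(N)$ for some normal subgroup $N$ of symplectic or semisimple type.

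Let $W$ be an irreducible $N$-submodule of $V$. Since $V$ is homogeneous, $W$ is faithful, and $W^h\cong W$ for each $h\in H_0$. Composing $h$ with an $N$-isomorphism $W^h\to W$, we obtain an element of $\cN$ which induces the same automorphism of $N$ as~$h$. The kernel of the map $\cN\to\aut(N)$ is $F^\times$. Let $G^*$ and $H^*$ be the full preimages in $\cN$ of the groups of automorphisms induced by $G_0$ and $H_0$. Then (i) and (iii) hold.

If $x\in W^{m-1}$ has a nonzero entry, then $(H_0)_x$ preserves $W$, and its restriction to $W$ lies in $H^*_x$. So $H_0=(H_0)_xG_0$ implies $H^*=H^*_xG^*$. This proves (ii).
\end{proof}

We keep the notation of Theorem~\ref{linear} in the next two sections.

\section{Linearly primitive groups: symplectic type}\label{s:symp}

\begin{theorem}\label{symplectic}
In Theorem~$\ref{linear}$, the group $N$ does not have symplectic type.
\end{theorem}

Suppose that it does. We choose one vector whose stabilizer permutes the summands of a decomposition of $W$, and a second whose support has few symmetries. A similar idea was used by Halasi and Podoski~\cite{HP} to find bases of coprime linear groups.

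If $N$ is cyclic or $Q_8$, put $D=N$, $k=0$, $B=1$ and $W_0=W$. Otherwise $N=D\circ E$, and $E$ is generated by two elementary abelian subgroups of order $r^k$ which meet $Z=Z(E)$ trivially. Call them $B$ and $\{t_x: x\in I\}$, where $I=\GF(r)^k$ and $t_xt_y=t_{x+y}$. Then $C_N(B)=D\times B$, and $N/C_N(B)$ is identified with $I$. The space $W$ is the direct sum of the fixed spaces of the $r^k$ complements to $Z$ in $Z\times B$, and the $t_x$ permute these complements regularly. Thus
$$
W=\bigoplus_{x\in I}W_0^{t_x},\qquad W_0=C_W(B).
$$

In all cases $W_0$ is a faithful irreducible $D$-module, so $D$ is semiregular on its nonzero vectors. Fix one of them, $v$. If $D=\langle z\rangle$, put $u=v^z$. If $D=Q_8$, then $\dim W_0=2$, and we choose $u$ so that $v,u$ is a basis. Then
\begin{equation}\label{rigid}
\text{only the identity of $N_{\GL(W_0)}(D)$ fixes both $v$ and $u$.}
\end{equation}
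Indeed, in the cyclic case such an element centralizes $z$, and so fixes every vector of the spanning set $v^D$.

Let $k\ge1$ and $J\subseteq I\setminus\{0\}$. Denote by $a(J)$ the order of the stabilizer of $J$ in $\GL(I)$. Denote by $c(J)$ the number of polynomial functions $I\to\GF(r)$ of degree at most $2$ which vanish outside $J$. Put
$$
w_J=u+\sum_{x\in I\setminus J,\ x\ne0}v^{t_x}.
$$

\begin{lemma}\label{pair}
Assume that $r$ is odd or $|J|<2^{k-1}$. The stabilizer of $(v,w_J)$ in $\cN$ acts linearly on $I$ and preserves $J$, and the order of the kernel of this action divides $c(J)$. In particular, the order of the stabilizer divides $a(J)c(J)$.
\end{lemma}

\begin{proof}
Let $g\in\cN$ fix $v$ and $w_J$. It normalizes $N_v=B$, and so induces a linear map $\bar g$ on $N/C_N(B)=I$. It permutes the summands $W_0^{t_x}$ as $\bar g$ permutes their indices. Comparing the components of $w_J$, we see that $\bar g$ preserves $J$ and that $g$ fixes $u$. Since $C_N(B)$ induces $D$ on $W_0$, it follows from \eqref{rigid} that $g$ is trivial on $W_0$.

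Suppose that $\bar g=1$, and write $t_x^g=d(x)b(x)t_x$ with $d(x)\in D$ and $b(x)\in B$. Then $g$ acts on $W_0^{t_x}$ as $d(x)$ does. So $d$ determines $g$, and $d(x)=1$ for $x\notin J$. From $t_{x+y}^g=t_x^gt_y^g$ we find that $b$ is a homomorphism and
\begin{equation}\label{quad}
d(x+y)=d(x)\,d(y)\,[t_x,b(y)].
\end{equation}
We claim that $d$ takes its values in $Z$. For odd $r$ we have $D=Z$. For $r=2$, the map $d$ induces a homomorphism $I\to D/Z$ whose kernel contains more than half of~$I$. This proves the claim. Identify $Z$ with $\GF(r)$. The commutator in \eqref{quad} is bilinear in $x$ and $y$, so $d$ is a polynomial function of degree at most $2$. Hence $g\mapsto d$ embeds the kernel in an additive group of order $c(J)$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{symplectic}$]
Put $n=|H^*:G^*|$. Lemma~\ref{factors}(ii) gives $n>4$. By Lemma~\ref{basic}(iv), $n$ divides the order of the stabilizer in $\cN$ of each $(m-1)$-tuple of vectors. So $k\ge1$ by \eqref{rigid}, and $n$ divides $a(J)c(J)$ for every $J$ allowed by Lemma~\ref{pair}. Let $e_1,\ldots,e_k$ be the standard basis of $I$.\medskip

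{\bf Case 1:} $r$ is odd. Let $J$ consist of the $e_i$ and the $e_i+e_{i+1}$. The only ways to write a member of $J$ as a sum of two members of $J$ are the evident ones. So the stabilizer of $J$ permutes the $e_i$ as automorphisms of a path, and $a(J)\le2$. If $k\ge2$, a polynomial counted by $c(J)$ vanishes on the hyperplanes $x_1=-1$ and $x_2=-1$, so it is a scalar multiple of $(x_1+1)(x_2+1)$. It also vanishes at $0$, so $c(J)=1$. If $k=1$, then $a(J)=1$, while $c(J)=3$ for $r=3$ and $c(J)=1$ for $r\ge5$. Thus $n\le3$, a contradiction.\medskip

In the remaining cases $r=2$. A {\it line} is a set of three nonzero vectors with sum zero.\medskip

{\bf Case 2:} $k\ge5$. Consider the graph on $\{1,\ldots,k\}$ which is the union of the cycle $1,2,3,4$ and the path $4,5,\ldots,k$. It has no triangles and has just two automorphisms. Let $J$ consist of the $e_i$, and of the $e_i+e_j$ for the edges $ij$. The lines in $J$ correspond to the edges, and $e_1,\ldots,e_{k-1}$ are the only vectors on more than one of them. So an element of the stabilizer of $J$ permutes these vectors as an automorphism of the graph does, and maps $e_k$ to $e_k$ or $e_{k-1}+e_k$. Hence $a(J)\le4$. A polynomial function of degree at most $2$ is determined by its values on the vectors with at most two zero coordinates. None of these lies in $J$, so $c(J)=1$. Thus $n\le4$, a contradiction.\medskip

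{\bf Case 3:} $k=4$. The support of a function of degree at most $2$ on $\GF(2)^4$ has even size and sum zero. Let $J_1=\{e_1,e_2,e_3,e_4,e_1+e_2\}$ and $J_2=J_1\cup\{e_2+e_3\}$. The only nonempty subset of $J_1$ with sum zero is a line, so $a(J_1)=12$ and $c(J_1)=1$. The nonempty subsets of $J_2$ with sum zero are two lines through $e_2$ and their symmetric difference, so $a(J_2)=8$ and $c(J_2)=2$. Thus $n$ divides $\gcd(12,16)=4$, a contradiction.\medskip

{\bf Case 4:} $k\le2$. Take $J=\varnothing$ if $k=1$, and $J=\{e_1\}$ if $k=2$. Then $a(J)c(J)$ is $1$ or $4$, a contradiction.\medskip

{\bf Case 5:} $k=3$. The functions of degree at most $2$ are those whose support has even size. So $(a(J),c(J))$ is $(24,1)$ for $J=\{e_1\}$, and $(8,2)$ for $J=\{e_1,e_2\}$. Hence $n=8$.

Let $J=\{e_1\}$, and let $K$ be the stabilizer of $(v,w_J)$ in $\cN$. By Lemma~\ref{pair}, it embeds in $\GL(I)_{e_1}\cong\sym(4)$. The stabilizer of $v^{t_{e_2}}$ in $K$ fixes $e_2$, and so has order at most~$4$. Therefore $m=3$.

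By Lemma~\ref{basic}(iv), $|H^*\cap K^g|$ is divisible by $8$ for every $g\in\cN$. So $K$ contains the normal four-subgroup $K_0$ of $\sym(4)$, and $H^*$ contains all $\cN$-conjugates of $K_0$. The group induced by $\cN$ on $N/Z(N)$ is $O^+(6,2)$, $\Sp(6,2)$ or $O^-(8,2)$, according as $D$ is $C_2$, $C_4$ or $Q_8$, and the kernel of this action is a $2$-group modulo $F^\times$; see \cite[Section~4.6]{KL}. Since $K_0$ acts nontrivially, the image of $H^*$ contains the socle of this almost simple group. That socle must be $S$. The image of $G^*$ meets it in a proper subgroup of index at most $8$. Therefore $S=\Omega^+(6,2)\cong\alt(8)$, and $\alt(7)$ is a section of $G$. This triple is in Table~\ref{t1}, a final contradiction.
\end{proof}

\section{Linearly primitive groups: semisimple type}\label{s:ss}

The following result completes the proof of Theorem~\ref{main}.

\begin{theorem}\label{semisimple}
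In Theorem~$\ref{linear}$, the group $N$ does not have semisimple type.
\end{theorem}

\subsection{One quasisimple factor}
As in \cite{PSV}, we apply Theorem~\ref{LPS} to primitive actions derived from the orbits of a linear group. We must then examine every row of Table~\ref{t2}.

\begin{lemma}\label{projective}
Let $L\le\GL(W_1)$ be an absolutely irreducible quasisimple group, and let $T$ be its image in $\PGL(W_1)$. Let $Y\le X\le\PGaL(W_1)$, where $X$ is almost simple with socle $T$, and $T\not\le Y$. Suppose that $Y$ and $X$ are $j$-equivalent on $\PP=\PP(W_1)$ for some $j\ge2$, and have the same orbits on triples of distinct collinear points. Then $T\cong\alt(8)$, $Y\cap T\cong\alt(7)$ and $j\le3$.
\end{lemma}

\begin{proof}
Put $R=Y\cap T$. Let $x\in\PP$, and put $K=X_x$. Since $T$ does not fix $x$, we have $K<TK$. If $M$ is any maximal subgroup of $TK$ containing $K$, then $TK$ acts faithfully and primitively on the set $\Sigma$ of cosets of $M$. By Lemma~\ref{basic}(ii),(iii), the groups $Y\cap TK$ and $TK$ are $j$-equivalent on $\Sigma$. Thus
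\begin{equation}\label{star}
\text{for all such $x$ and $M$, the action on $\Sigma$ is in Table~\ref{t2}.}
\end{equation}
Note that $T_x$ fixes a point of $\Sigma$, and that $R$ is transitive on $\Sigma$, being a nontrivial normal subgroup of the primitive group $Y\cap TK$.

If row $3$ occurs, then we have the desired conclusion, because $\GL(4,2)$ has a regular orbit on $4$-tuples. We assume that it never occurs, and derive a contradiction. We use the following observation: a subgroup of $T$ fixing two points of $\PP$ induces an abelian group on the line joining them, so its derived subgroup fixes that line pointwise.\medskip

{\bf Case 1:} $T=\alt(n)$. Let $\Gamma$ be the natural set of $n$ points. For $n=6$ we have $R\cong\PSL(2,5)$, and we take the unique one of the two natural sets on which $R$ is transitive. In rows $1$ and $2$ the group $Y\cap TK$ is $2$-transitive on $\Gamma$, so $R$ contains no $3$-cycle by Jordan's theorem. Put $e=2$ if $n\in\{9,11,12,23,24\}$, and $e=1$ otherwise. Then $n>3e$.

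By \eqref{star}, every maximal subgroup of $TK$ containing $K$ is the stabilizer of a nonempty subset of size at most $e$. So $K$ is intransitive on $\Gamma$. Moreover, $K$ preserves no subset of size strictly between $e$ and $n-e$, because the stabilizer in $TK$ of such a subset has no orbit of length at most $e$. It follows that $K$ has an orbit $\Gamma_x$ whose complement $\sigma(x)$ satisfies $1\le|\sigma(x)|\le e$.

We claim that $\alt(\Gamma_x)\le K$. If $n=5$, then $|TK:K|$ divides $|Y\cap TK|=20$. So $K$ contains a $3$-cycle and is transitive on four points, and the claim follows. Let $n\ge6$, so that $|\Gamma_x|\ge5$. It suffices to show that $K$ induces at least the alternating group on $\Gamma_x$, since then $K'=\alt(\Gamma_x)$.

Suppose not, and put $Q=K\alt(\Gamma_x)$. Choose a maximal subgroup $M_1$ of $Q$ containing $K$ and the kernel of $Q$ on $\Gamma_x$. By Lemma~\ref{basic}, the groups induced on $\Gamma_x$ by $Y\cap Q$ and $Q$ are $2$-equivalent on the cosets of $M_1$. The first of them contains no $3$-cycle, since the square of a preimage would be a $3$-cycle in $R$. So Theorem~\ref{LPS} applies. As $M_1$ is transitive on $\Gamma_x$, either $|\Gamma_x|=6$ and we have the other action of degree $6$, or $|\Gamma_x|=8$ and we have row $3$. In both cases the group induced by $Y\cap Q$ contains the stabilizer in $\alt(\Gamma_x)$ of a point of $\Gamma_x$, and so contains a $3$-cycle. This proves the claim.

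Next we show that any three distinct collinear points satisfy
\begin{equation}\label{support}
\sigma(x_3)\subseteq\sigma(x_1)\cup\sigma(x_2).
\end{equation}
Let $\Lambda=\Gamma_{x_1}\cap\Gamma_{x_2}$. Since $|\Lambda|>e$, it suffices to find a subgroup of $T_{x_3}$ which is transitive on $\Lambda$. By the claim, $\alt(\Lambda)$ fixes $x_1$ and $x_2$. If $|\Lambda|\ge4$, then its derived subgroup will do. Otherwise $n=5$ and $|\Lambda|=3$. Now $|X:Y|=6$, so by the hypothesis on collinear triples some element of order $3$ fixes $x_1,x_2,x_3$. It fixes $\sigma(x_1)$ and $\sigma(x_2)$, and so is a $3$-cycle on $\Lambda$. This proves \eqref{support}.

Choose $x_1$ with $|\sigma(x_1)|$ maximal, and $x_2\in x_1^T$ with $\sigma(x_1)\cap\sigma(x_2)=\varnothing$. Let $x_3$ be a third point on their line. Permuting the points in \eqref{support}, we see that $\sigma(x_3)$ contains both $\sigma(x_1)$ and $\sigma(x_2)$. This contradicts the choice of $x_1$.\medskip

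{\bf Case 2:} $T$ is $M_{11}$, $M_{12}$ or $M_{24}$. In rows $4$--$6$ the group $T$ is self-normalizing in $\sym(\Sigma)$, so $K=T_x\le T_\alpha$ for some $\alpha\in\Sigma$. We claim that $T_\alpha'\le K$.

Let $T=M_{12}$ or $M_{24}$, and suppose that $K<T_\alpha$. Then $R_\alpha$ is a proper subgroup of the simple group $T_\alpha$, and the two are $2$-equivalent on the cosets of a maximal subgroup of $T_\alpha$ containing $K$. Since $M_{23}$ does not occur as $T$ in Table~\ref{t2}, we have $T=M_{12}$, and row $4$ shows that $K$ fixes a second point of $\Sigma$. So $K$ lies in the stabilizer of a $2$-subset. This is a maximal subgroup of index $66$, contrary to \eqref{star}.

Let $T=M_{11}$, and let $\beta=\alpha^t\ne\alpha$ with $t\in T$. By Lemma~\ref{basic}(iv), $|K\cap K^t|$ is divisible by $|T:R|=12$. Since $K\cap K^t$ lies in the Frobenius group $T_{\alpha\beta}=3^2{:}Q_8$, it contains $O_3(T_{\alpha\beta})$. As $\beta$ varies, these subgroups generate $T_\alpha'\cong\alt(6)$. The claim follows.

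Thus $T_x'=T_\alpha'$ is perfect for every $x\in\PP$. Choose $x_1,x_2$ in one $T$-orbit, corresponding to distinct points $\alpha_1,\alpha_2\in\Sigma$. Let $x_3$ be a third point on their line, and put $D_i=T_{x_i}'$. The group $(D_1\cap D_2)'$ fixes $x_3$. It contains $3^2$, $\alt(6)$ or $M_{22}$ respectively, and so fixes no point of $\Sigma$ other than $\alpha_1$ and $\alpha_2$. For $T=M_{12}$ it also fixes no point in the second action of degree $12$, where its orbits have length~$6$. Hence $D_3$ is $D_1$ or $D_2$, say $D_1$. The perfect group $D_1$ now fixes $x_1$ and $x_3$, so it fixes $x_2$. Thus it fixes $\alpha_2$, a contradiction.\medskip

For the last two cases let $q$ be a power of the prime $r$. Suppose that an elementary abelian $r$-subgroup $A$ of $T$ has abelian preimage in $L$. This preimage induces a cyclic group on an irreducible submodule of $W_1$. So a subgroup of index at most $r$ in $A$ fixes a point of $\PP$, and hence
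\begin{equation}\label{index}
|A:A_\alpha|\le r\quad\text{for some $\Sigma$ as in \eqref{star} and some $\alpha\in\Sigma$.}
\end{equation}
If $U$ is a totally singular subspace of an orthogonal space, we regard $\Lambda^2U$ as an elementary abelian group of isometries, with $a\wedge b$ acting by $y\mapsto y+(y,a)b-(y,b)a$.\medskip

{\bf Case 3:} $T=\Omega(7,q)$. Let $A=\Lambda^2U$ with $\dim U=3$. It is normalized by a subgroup $\SL(3,q)$, which acts on it as on the dual of $U$. Commutators in $L$ define an invariant biadditive map $A\times A\to Z(L)$. If $C$ is the stabilizer in $\SL(3,q)$ of a nonzero $a\in A$, then $[A,C]=A$, so $a$ pairs trivially with $A$. Hence the preimage of $A$ is abelian.

A hyperplane $\alpha$ of minus type has Witt index $2$, so $\dim(U\cap\alpha)=2$. Each nonzero element of $A$ has the form $a\wedge b$, and it preserves $\alpha$ if and only if $a,b\in\alpha$. Thus $|A:A_\alpha|=q^2$, contrary to \eqref{index}.\medskip

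{\bf Case 4:} $T=\POm^+(8,q)$. Let $V_1,V_2,V_3$ be the three $8$-dimensional orthogonal spaces, permuted by triality, on which $T$ acts projectively. Each $\Sigma$ is an orbit of nonsingular points in some $V_i$. Let $A_i$ be the unipotent radical of the stabilizer of a singular point of $V_i$. It is elementary abelian of order $q^6$, and acts on each of the other two spaces as $\Lambda^2U$ for a totally singular $4$-space $U$.

Let $q\ge3$. Then $R\cong\Omega(7,q)$ is the stabilizer of a nonsingular point $\langle y\rangle$ in one of the three spaces, say $V_1$; see~\cite{Kl}. Each $T$-orbit of nonsingular points of $V_1$ has members both inside and outside $y^\perp$, so $R$ is not transitive on it. Hence each $\Sigma$ comes from $V_2$ or $V_3$. There the stabilizer in $A_1$ of a nonsingular point $\langle z\rangle$ is $\Lambda^2(U\cap z^\perp)$, which has index $q^3$. By \eqref{index}, it remains to see that the preimage of $A_1$ is abelian. If $q>3$, this holds because $|Z(L)|$ is prime to $r$. If $q=3$, then commutators define an invariant alternating form on $A_1$, the natural module for $\Omega^+(6,3)$. Every invariant bilinear form on this module is symmetric, so the form is zero.

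Let $q=2$. Since $Z(L)$ is cyclic, $L$ is $T$ or a double cover of $T$. Each double cover is isomorphic to the derived subgroup of the Weyl group of type $E_8$. In that group the even sign changes form an elementary abelian subgroup of order $2^7$. Its image in $T$ is the radical of a parabolic subgroup $2^6{:}\alt(8)$. So in either case some $A_i$ has an elementary abelian preimage in $L$, and therefore fixes a point of $\PP$. But the fixed space of $A_i$ in each of $V_1,V_2,V_3$ is totally singular. This contradicts \eqref{star}.
\end{proof}

\subsection{Tensor products}
The passage from a tensor product to one of its factors below is modelled on \cite[Section~3]{PSV}.

\begin{proof}[Proof of Theorem~$\ref{semisimple}$]
Let $N=L_1\cdots L_k$, where the $L_i$ are quasisimple and are permuted transitively by $H^*$. Over $F$, the module $W$ is absolutely irreducible, so
$$
W=W_1\otimes_F\cdots\otimes_FW_k,
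$$
where $W_i$ is an absolutely irreducible $FL_i$-module of dimension at least $2$. Let $g\in\cN$ induce the permutation $\pi$ of the $L_i$. Then $g$ is $F$-semilinear. By Schur's lemma it is the tensor product of semilinear maps $W_i\to W_{i^\pi}$, which are unique up to scalars. Let $Y\le X\le\PGaL(W_1)$ be the groups induced by the normalizers of $L_1$ in $G^*$ and $H^*$. Thus $Y$ is a section of $G$, and $T=L_1/Z(L_1)$ is normal in $X$.

The traces of $L_i$ on $W_i$ generate a subfield of $F$ which does not depend on $i$. The module $W$ can be written over this subfield, and $W$ is irreducible over the prime field, so the subfield is $F$. A semilinear map of $W_1$ which centralizes $T$ centralizes the perfect group $L_1$. So it fixes all traces, and is therefore linear and then scalar. Hence $X$ is almost simple with socle $T$.\medskip

{\bf Step 1:} {\it $S$ is a composition factor of $X$.} This is clear if $k=1$, so let $k\ge2$. Choose independent vectors $a_i,b_i\in W_i$, and put
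$$
v=a_1\otimes\cdots\otimes a_k,\qquad
w=\sum_{i=1}^{k-1}a_1\otimes\cdots\otimes a_{i-1}\otimes b_i\otimes b_{i+1}\otimes a_{i+2}\otimes\cdots\otimes a_k.
$$
For $i\ne j$, consider the quotient of $W$ obtained by replacing $W_i$ and $W_j$ with $W_i/\langle a_i\rangle$ and $W_j/\langle a_j\rangle$. The image of $w$ in it is nonzero if and only if $|i-j|=1$. An element of $\cN$ fixing $v$ permutes these quotients as it permutes the pairs $\{i,j\}$. If it also fixes $w$, then it induces an automorphism of the path $1,\ldots,k$. By \eqref{fact}, the image of $G^*$ in $\sym(k)$ has index at most $2$ in that of $H^*$. By Lemma~\ref{factors}(ii), $S$ is not a composition factor of the latter. Now apply Lemma~\ref{factors}(i) to $H^*/F^\times$ and the actions on the $\PP(W_i)$.\medskip

{\bf Step 2:} {\it $Y$ and $X$ are $(m-1)$-equivalent on $\PP(W_1)$, and have the same orbits on triples of distinct collinear points.} Let $u_1,\ldots,u_{m-1}$ be nonzero vectors of $W_1$, not all proportional. Fix nonzero $a_i\in W_i$ for $i\ge2$, and let $x$ be the tuple of vectors $u_j\otimes a_2\otimes\cdots\otimes a_k$. The factors of a nonzero simple tensor are determined up to scalars, and the entries of $x$ differ only in their first factors. Hence each element of $H^*_x$ normalizes $L_1$, and multiplies all the $u_j$ by the same scalar. Since $H^*=H^*_xG^*$, we obtain $X=X_0Y$, where $X_0$ fixes each $\langle u_j\rangle$ and also $\langle u_1+u_2\rangle$. Every triple of distinct collinear points has the form $(\langle u_1\rangle,\langle u_2\rangle,\langle u_1+u_2\rangle)$, so both assertions follow.\medskip

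{\bf Step 3:} {\it Conclusion.} Suppose that $T\not\le Y$. By Lemma~\ref{projective}, $T\cong\alt(8)$, the group $\alt(7)$ is a section of $G$, and $m\le4$. By Step~1, $S=T$. This triple is in Table~\ref{t1}, a contradiction.

So $T\le Y$, and $S=C_s$ for a prime $s\ge5$ which divides $|X|$ but not $|G|$. We are in the setting of Subsection~\ref{ss:coprime}. By Lemma~\ref{lie}(iii), $\varphi\in X$, and $T$ and $\Tphi$ are $2$-equivalent on $\PP(W_1)$. Let $\lambda$ generate $F^\times$, and let $0\ne y\in W$. The stabilizer of $(y,\lambda y)$ in $H^*$ is $F$-linear, so $H^*$ and $G^*$ induce the same group of automorphisms of $F$. This group is a quotient of $G^*/F^\times$, so its order is prime to $s$. Hence $\varphi$ is induced by an $F$-linear map. This contradicts Lemma~\ref{fieldlin}.
\end{proof}

\section{Complete classes}\label{s:cor}

We first check that the pairs in the last column of Table~\ref{t1} are $m$-equivalent. With one exception, both groups are $m$-transitive. For the exception, recall that the transvections of $\GL(4,2)\cong\alt(8)$ correspond to the involutions with no fixed point. The stabilizer of three independent vectors consists of the identity and seven transvections, so it is regular on the eight points. By \eqref{fact}, $\alt(7)$ and $\GL(4,2)$ are $3$-equivalent on $\GF(2)^4$. Hence $2^4{:}\alt(7)$ and $\AGL(4,2)$ are $4$-equivalent.

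\begin{proof}[Proof of Corollary~$\ref{classes}$]
If the condition holds and $G\in\fX$, then every composition factor of $G\m$ lies in $\fX$ by Theorem~\ref{main}. So $G\m\in\fX$. Conversely, suppose that $\fX$ is preserved, that $(R,S,m)$ is in Table~\ref{t1}, and that $R\in\fX$. Each composition factor of the corresponding example $G$ is $R$ or $C_2$, so $G\in\fX$. Since $S$ is a section of $G\m$, we have $S\in\fX$.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{same}$]
Every group $R$ in Table~\ref{t1} has a section $\PSL(2,q)$ with $q\ge4$. If $m\ge4$, then $R$ has a section $\alt(7)$ or $M_{11}$. There are no triples with $m\ge6$. So in each case all composition factors of $G\m$, and hence all its simple sections, are sections of $G$. For the last assertion, note that $|\PSL(2,q)|$ is divisible by $3$, so (i) applies to every $3$-solvable group.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{altfree}$]
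We apply Corollary~\ref{classes}. The condition is empty for $m\ge6$. For $m=3$ it fails, because $\PSL(2,2^f)$ has order prime to $5$ for every odd $f$. Let $m\in\{4,5\}$. If $d\le6$, then no relevant $R$ lies in the class; if $d\ge25$, then every relevant $S$ does. The condition fails for $7\le d\le12$ because $7\nmid|M_{12}|$, and for $9\le d\le24$ because $3^4\nmid|M_{24}|$.
\end{proof}

\end{document}
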